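\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\dTh}{d_{\mathrm{Th}}}
\newcommand{\Linf}{\mathrm L^\infty}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\newtheorem{theo}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp noise, cubes, and flats for Thurston's metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nolte constructed geodesic segments for Thurston's metric on $\T(S_g)$ that tolerate Lipschitz noise in all Fenchel--Nielsen coordinates but one. We extend these noisy geodesics to infinite time, and find the admissible noise up to an additive constant when the pants curves are short. We then find the largest dimension of an isometrically embedded $\Linf$ cube. It is $\lfloor(9g-8)/4\rfloor$ for small cubes and $\lfloor(3g-3)/2\rfloor$ for large cubes. Finally, all of $(\bbR^k,\Linf)$ embeds isometrically once $g$ exceeds a universal multiple of $k$.
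\end{abstract}

\maketitle
\stepcounter{section}

Let $S=S_g$ be a closed oriented surface of genus $g\ge2$. Thurston's asymmetric metric \cite{Th} on the Teichm\"uller space $\T(S)$ is
\[
\dTh(X,Y)=\log\sup_\gamma \ell_\gamma(Y)/\ell_\gamma(X),
\]
where $\gamma$ ranges over closed curves. A \emph{geodesic} is a path with $\dTh(X_t,X_{t'})=t'-t$ whenever $t\le t'$. Subsets of $\bbR^k$ always carry the $\Linf$ metric, and a map $\Psi$ from such a set to $\T(S)$ is \emph{isometric} if $\dTh(\Psi(x),\Psi(y))=|x-y|_\infty$ for all ordered pairs $x,y$.

Our starting point is the following result of Nolte.

\begin{theo}[Nolte, {\cite[Thm.~3, Cor.~2]{N}}]\label{t-nolte}
Let $D,T<\infty$, and fix a pants decomposition whose curves are sufficiently short on $X_0$, in terms of $D$ and $T$. A path $X_t$ $(0\le t\le T)$ is a geodesic if one log-length coordinate increases at unit speed, the others are $1$-Lipschitz, and the twist coordinates are $D$-Lipschitz. Consequently $[0,T]^k$ embeds isometrically in $\T(S_g)$ if $2k\le3g-3$.
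\end{theo}

This leaves three questions: how much noise is really allowed, whether $T$ can be infinite, and what the best dimension is. We treat noise in \S\ref{ss-noise} and $\Linf$ regions in \S\ref{ss-regions}.

\subsection{Noisy Geodesics}\label{ss-noise}
Let $(\ell_i,\theta_i)$ be Fenchel--Nielsen coordinates for pants curves $\gamma_1,\dots,\gamma_{3g-3}$. Twists are measured in full turns, here and in Thm.~\ref{t-nolte}. We record the velocity of a path by
\[
r_i=\dot\ell_i/\ell_i,\qquad s_i=\ell_i\dot\theta_i.
\]
The cost of noise at a short curve turns out to be the convex function
\[
N(r,s)=\sup_{u\in\bbR}\big[(ru+s/2)\tanh u-r-\log\cosh u\big].
\]
It is infinite for $r>1$. For $r\le1$ it is at most $|s|/2-r+\log2$, with equality when $r=1$.

\begin{theo}[Sharp Noise]\label{t-noise}
There is a universal $\varepsilon>0$ with the following property. Let $X_t$ be a locally Lipschitz path in $\T(S_g)$, defined on any interval, with $r_1=1$ and with $\ell_i\le\varepsilon$ for $i\ge2$.
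\begin{enumerate}
\item The path is a geodesic if, at almost every time,
\[
|s_1|\le2\log\coth\ell_1\qquad\text{and}\qquad N(r_i,s_i)\le\log(1/\ell_i)\quad(i\ge2).
\]
\item Conversely, if the path is a geodesic, then at almost every time when $\ell_1\le\varepsilon$,
\[
N(r_i,s_i)\le\log(9/\ell_i)\quad(i\ge1).
\]
\end{enumerate}
\end{theo}

The interval may be all of $\bbR$, the length $\ell_1$ is unrestricted in (1), and $\varepsilon$ does not depend on $g$. Part (1) contains Thm.~\ref{t-nolte}, where $|r_i|\le1$ and $|s_i|\le D\ell_i$. It allows twisting at speed about $2\log(1/\ell_i)/\ell_i$ in place of a constant $D$. By (2), none of the conditions can be relaxed by more than an additive constant when all pants curves are short.

Twisting along stretch lines was computed for the punctured torus and the four-punctured sphere in \cite{DLRT,BN}, and its decay around long curves was studied in \cite{HOP}. Choi--Rafi \cite{CR} describe distances in the thin part up to an additive error.

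\subsection{\texorpdfstring{$\Linf$}{L-infinity} Regions}\label{ss-regions}
The best dimension depends on the size of the cube.

\begin{theo}[Dimensions of Cubes]\label{t-cubes}
There are a universal $T_0>0$ and constants $T_g<\infty$ such that:
\begin{enumerate}
\item For $0<T\le T_0$, the cube $[0,T]^k$ embeds isometrically in $\T(S_g)$ if and only if $4k\le9g-8$. The embedding can be taken real-analytic.
\item For $T_g\le T<\infty$, it embeds isometrically if and only if $2k\le3g-3$.
\end{enumerate}
\end{theo}

The existence statement in (2) is Nolte's. The upper bounds assume no regularity of the embedding. As an example, $\T(S_2)$ contains small $\Linf$ squares but no large ones.

Infinite cubes exist as well.

\begin{theo}[Flats]\label{t-flats}
There is a universal $C_0$ such that all of $\bbR^k$ embeds isometrically in $\T(S_g)$ whenever $g\ge C_0k$.
\end{theo}

So every finite-dimensional normed space with polyhedral unit ball embeds isometrically in some $\T(S_g)$. For $k=1$ we get a line that is a unit speed geodesic in both directions. The lines of Papadopoulos--Th\'eret \cite{PT} can be reversed after reparameterization, and reversible segments appear in \cite{LRT,HP,N}. Nolte points out, citing \cite{Ther}, that symmetric geodesics which stretch a multicurve cannot be infinite. Ours stretch irrational laminations.

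By Thm.~\ref{t-cubes}, linear growth of $g$ in Thm.~\ref{t-flats} is necessary. We do not determine the best constant $C_0$.

\subsection{Remarks on Proofs}
Nolte certifies geodesics by building Lipschitz maps. For Thm.~\ref{t-noise} we instead differentiate the length of a simple geodesic, one pair of pants at a time. As in \cite{N}, the room for noise comes from the width of collars.

Each coordinate of a cube requires two laminations, one stretched in each direction. Nolte uses two pants curves. We save a curve by letting the two laminations cross inside a one-holed torus or a four-holed sphere. This cannot persist for long if the boundary lengths of the subsurface are fixed, which we prove by analytic continuation. If the boundary lengths of a four-holed sphere may vary, it can persist forever, and this produces flats.

The coordinates used for the last two statements are a trace version of Thurston's cataclysm coordinates \cite{Th} and Bonahon's shear-bend coordinates \cite{Bon}. They rest on the Fibonacci growth of traces studied by Bowditch \cite{Bow}. Geodesics are built by gluing independently deformed subsurfaces in \cite{LRT,HP}, and our gluing also uses the damping in collars from \cite{N}.

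\subsection{Outline}
Background is collected in \S\ref{s-basics}. Part I (\S\ref{s-arcs}--\ref{s-small}) proves Thms.~\ref{t-noise} and \ref{t-cubes}(1). Part II (\S\ref{s-coords}--\ref{s-flats}) proves Thms.~\ref{t-cubes}(2) and \ref{t-flats}.

\section{Conventions and Fundamentals}\label{s-basics}

\subsection{Laminations}\label{ss-lam}
Measured laminations are compactly supported. The \emph{complexity} $\xi(\Sigma)$ of a finite type surface is the number of curves in a pants decomposition. We use two facts about complete hyperbolic surfaces of finite area.

First, the supremum defining $\dTh(X,Y)$ can be taken over simple curves and is attained by a measured lamination. If $X\ne Y$, no two measured laminations attaining it cross \cite[\S3, \S8]{Th}.

Second, a family of projectively distinct ergodic measured laminations, no two of which cross, has at most $\xi(\Sigma)$ members \cite{Lev,Pap}.

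\subsection{Trigonometry}
The formulas here follow from \cite[Ch.~2, \S3.3]{Bus}. Consider a pair of pants whose cuffs have half-lengths $a,b,c$. A simple arc orthogonal to the boundary is a \emph{seam} if it joins two different cuffs, and a \emph{loop} otherwise. The lengths $\sigma$ of the seam from $a$ to $b$ and of the loop at $a$ satisfy, respectively,
\begin{align}
\cosh\sigma\,\sinh a\,\sinh b&=\cosh c+\cosh a\cosh b,\label{e-seam}\\
\sinh^2(\sigma/2)\sinh^2a&=\cosh^2b+\cosh^2c+2\cosh a\cosh b\cosh c.\label{e-loop}
\end{align}
The feet of this loop lie on either side of the foot of this seam, at distance $a/2+f$, where
\begin{equation}\label{e-feet}
\tanh f=\tanh(a/2)\,\frac{\cosh b-\cosh c}{\cosh b+\cosh c}.
\end{equation}
By the collar lemma, an arc between cuffs of lengths $\ell,\ell'$ has $\sigma\ge\log\coth(\ell/4)+\log\coth(\ell'/4)$.

A pants curve of length $\ell$ has \emph{dual curves} $\beta$, which cross it minimally and miss the other pants curves. In a one-holed torus with boundary length $L$,
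\begin{equation}\label{e-torus}
\cosh\tfrac{\ell_\beta}2\,\sinh\tfrac\ell2=\sqrt{\sinh^2\tfrac\ell2+\cosh^2\tfrac L4}\;\cosh\tfrac\tau2.
\end{equation}
In a four-holed sphere with suitably numbered boundary lengths $L_j$,
\begin{equation}\label{e-sphere}
\cosh\tfrac{\ell_\beta}2\,\sinh^2\tfrac\ell2=c_1c_3+c_2c_4+(c_1c_4+c_2c_3)\cosh\tfrac\ell2+\sqrt{\Delta_{12}\Delta_{34}}\,\cosh\tau,
\end{equation}
where $c_j=\cosh(L_j/2)$ and $\Delta_{ij}=c_i^2+c_j^2+2c_ic_j\cosh\frac\ell2+\sinh^2\frac\ell2$. In both formulas $\tau=\ell\cdot(\theta+\mathrm{const})$, so $s=\dot\tau-r\tau$. A Dehn twist of $\beta$ changes the constant by $1$.

\subsection{Complexity One}\label{ss-one}
Let $W$ be a one-holed torus or a four-holed sphere, with geodesic or cusped holes. Measured laminations in its interior are identified with $\bbR^2/\pm1$, and simple closed curves with primitive integer vectors. The length function of a hyperbolic structure is a norm on $\bbR^2$. The triangle inequality comes from resolving crossings, as in \cite{MR}.

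Put $y_v=2\cosh(\ell_v/2)$. If $u,v$ is a basis of $\bbZ^2$, then $y_{u+v}$ and $y_{u-v}$ are the two roots $y$ of
\begin{equation}\label{e-fricke}
y_u^2+y_v^2+y^2+A_uy_u+A_vy_v+A_{u+v}\,y+D=y_uy_v\,y.
\end{equation}
For the torus, $A_v=0$ and $D=2\cosh(L/2)-2$. For the sphere, let $a,b,c,d$ be the four numbers $2\cosh(L_j/2)$. Then $A_v$ is $ad+bc$, $bd+ac$ or $cd+ab$ according to $v$ mod $2$, and
\[
D=a^2+b^2+c^2+d^2+abcd-4.
\]
Every solution of \eqref{e-fricke} for the sphere with all seven traces greater than $2$ comes from a unique hyperbolic structure. See \cite{Go} for these facts. Viewing the sphere as the quotient of $\bbR^2/\bbZ^2$ by $\pm1$, the group $\mathrm{GL}_2(\bbZ)$ acts by mapping classes that fix the hole $d$.

\medskip
\begin{center}\textsc{Part I: Noise and Small Cubes}\end{center}

In \S\ref{s-arcs} we give a criterion for a tangent vector to stretch no curve faster than unit rate, and deduce Thm.~\ref{t-noise}. The criterion permits several long pants curves. In \S\ref{s-small} we bound the dimension of a cube by counting laminations, and use the criterion to attain the bound.

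\section{Arcs in Pants}\label{s-arcs}

Taking $u=0,\pm1$ in the definition of $N$ shows that if $N=N(r,s)$ is finite, then
\begin{equation}\label{e-apriori}
-N\le r\le1,\qquad |s|\le3(N+1).
\end{equation}
We also use that $N$ is even in $s$, and that $u\tanh u-\log\cosh u\le\log2$.

\begin{proposition}[Criterion]\label{p-crit}
There is a universal $\varepsilon>0$ with the following property. Fix a tangent vector to $\T(S)$, and suppose that the pants curves are labelled \emph{short} or \emph{long} so that:
\begin{enumerate}
\item short curves have $\ell\le\varepsilon$ and $N(r,s)\le\log(1/\ell)$;
\item long curves have $r=1$ and $|s|\le2\log\coth\ell$;
\item no pair of pants is bounded by two different long curves.
\end{enumerate}
Then $\dot\ell_\beta\le\ell_\beta$ for every simple closed curve $\beta$.
\end{proposition}

\begin{proof}
Below, $o(1)$ denotes a quantity that tends to $0$ with $\varepsilon$, uniformly in everything else. We write $A\approx B$ if both $A-B$ and its derivative are $o(1)$. By \eqref{e-apriori}, short curves have $|r|+|s|=O(\log(1/\ell))$, so $\ell\approx0$.

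The claim is clear for pants curves. Otherwise, cut the geodesic $\beta$ at the pants curves. Give each cuff of each pair of pants an angular coordinate in $\bbR/\bbZ$, using the boundary orientation and starting from the foot of a seam. The two coordinates of a point on a pants curve add up to $\theta+\mathrm{const}$. Move each cut point so that both coordinates change at rate $\dot\theta/2$, and join consecutive points by geodesic arcs. The resulting curve has length at least $\ell_\beta$, with equality initially, so the two lengths have the same derivative. It therefore suffices to prove $\dot d\le d$ for the length $d$ of each arc.

An arc is homotopic to a seam or loop, of length $\sigma$. Let $u,u'$ be the signed distances along the cuffs from the feet to the endpoints of the arc, with equal signs meaning the same side. Then
\begin{equation}\label{e-d}
\cosh d=\cosh\sigma\cosh u\cosh u'-\sinh u\sinh u'.
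\end{equation}
For a seam, $\dot u=ru\pm s/2$. For a loop there is an extra term $\pm(\dot f-rf)$.

A loop at a long cuff occurs only if the other two cuffs are short. Indeed, otherwise two cuffs are copies of one curve and carry equally many endpoints of arcs. But a loop at one copy forces every arc from the other copy to end on the first. With this and (3), Eq.~\eqref{e-feet} gives $\dot f-rf=o(1)$ in all cases.

\smallskip
\emph{Arcs with a short end.} Put $\Lambda=\log(2\cosh\sigma)$, and let $\ell=2a$ be the length of a short cuff met by the arc. Eqs.~\eqref{e-seam} and \eqref{e-loop} give
\[
\Lambda\approx M+\sum_{\text{short ends}}\log(4/\ell),
\]
where $M$ is as follows.
\begin{enumerate}
\item[(a)] For a seam with two short ends, $M=2\log\cosh(c/2)$.
\item[(b)] For a loop, $M=2\log(\cosh b+\cosh c)$.
\item[(c)] For a seam to a long cuff of length $\ell'$, $M=\log\coth(\ell'/4)$ if the third cuff is short, and $M=\log(2\coth(\ell'/2))$ if it is long.
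\end{enumerate}
In (b) we use that $\cosh b/(\cosh b+\cosh c)$ has bounded derivative, by (3). Since all rates $r$ are at most $1$, we have $\dot M-M\le2\log2$ in (a) and (b). In (c) we have $\dot M\le0$ and $M\ge|s'|/2$.

By \eqref{e-d},
\[
d=\Lambda+\log\cosh u+\log\cosh u'+G(\sech\sigma,\tanh u,\tanh u'),
\]
where $G$ is smooth on $[0,\frac12]\times[-1,1]^2$ and vanishes when its first argument does. The collar lemma gives $\sigma\ge\log(4/\varepsilon)$, and each of $\dot\Lambda,r,s,r',s'$ is $O(\sigma)$. As $u\sech^2u$ is bounded, both $G$ and $\dot G$ are $O(\sigma e^{-\sigma})=o(1)$.

So each short end contributes at most $N(r,s)-\log(4/\ell)\le-\log4$ to $\dot d-d$, up to $o(1)$. A long end contributes at most $\log2+|s'|/2$. Adding $\dot M-M$ gives $\dot d-d\le-\log2+o(1)$ in all three cases.

\smallskip
\emph{Arcs with two long ends.} Both ends lie on the same curve, of length $\ell$. Put $z=\sinh^2(\sigma/2)$, and put $x=\ell/2$ for a seam and $x=\ell/4$ for a loop. Eqs.~\eqref{e-seam} and \eqref{e-loop} show that $z\sinh^2x$ equals, respectively,
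\[
\cosh^2(c/2)\qquad\text{or}\qquad\cosh b\cosh c+\frac{(\cosh b-\cosh c)^2}{4\cosh^2x}.
\]
Hence $1+1/z\le\cosh^2x$, and $\kappa=-\dot z/z$ equals $2x\coth x+o(1)$.

Let $p=u-u'$ and $q=u+u'$. Then \eqref{e-d} reads
\[
\cosh d=\cosh p+E,\qquad E=z(\cosh p+\cosh q).
\]
The boundary orientations at the two ends point to opposite sides of the arc, while a change in $f$ moves both feet to the same side. So $\dot p=p\pm s$ and $\dot q=q+o(1)$. With $m=\max(|p|,|q|)$, differentiation gives
\[
\dot d\sinh d\le p\sinh p+E\big(m-\kappa+(1+1/z)|s|+o(1)\big).
\]
On the other hand $e^d\ge2E\ge ze^m$, so
\[
d\sinh d-p\sinh p\ge d(\sinh d-\sinh|p|)\ge dE\ge E(m+\log z).
\]
It remains to see that $\kappa+\log z$ exceeds $(1+1/z)|s|$ by a definite amount. Since $\ell\ge2x$,
\[
(1+1/z)|s|\le2\cosh^2x\,\log\coth2x\le2\log\coth x+e^{-2x}\tanh x\le2\log\coth x+1,
\]
where we used $\log\coth2x\le\coth2x-1$. Finally,
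\[
\kappa+\log z-2\log\coth x\ge2(x\coth x-\log\cosh x)-o(1)\ge2\log2-o(1),
\]
and $2\log2>1$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t-noise}]
For (1), label $\gamma_1$ long and the other curves short. Integrating Prop.~\ref{p-crit} gives $\dTh(X_t,X_{t'})\le t'-t$, and $\gamma_1$ gives equality.

For (2), fix a time of differentiability when $\ell_1\le\varepsilon$, and put $E=\max_j\ell_j(1+|r_j|+|s_j|)$. Let $\beta$ be dual to $\gamma_i$, crossing it $n\in\{1,2\}$ times, and let $u=\tau/2$. Eqs.~\eqref{e-torus} and \eqref{e-sphere} give
\[
\ell_\beta/(2n)=\log\cosh u+\log(4/\ell_i)+\Pi+\ell_i^2H.
\]
Here $\Pi$ is $\log\cosh(L/4)$ or $\frac12\log((c_1+c_2)(c_3+c_4))$, and $H$ is a smooth function of the lengths, including $0$, and of $\tanh u\in[-1,1]$. Thus $\dot\ell_\beta\le\ell_\beta$ implies
\[
(r_iu+s_i/2)\tanh u-r_i-\log\cosh u\le\log(8/\ell_i)+O(E).
\]
As $\beta$ varies, $u$ runs over a progression with step $\ell_i/2$. The left side is $O(1+|r_i|+|s_i|)$-Lipschitz in $u$. Hence $N(r_i,s_i)\le\log(8/\ell_i)+O(E)$ for every $i$. Now \eqref{e-apriori} gives $E\le o(1)+O(\varepsilon E)$, so $E=o(1)$. This proves (2) for small $\varepsilon$.
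\end{proof}

\begin{remark}
Some exponential decay of $s_1$ is necessary in Thm.~\ref{t-noise}(1). As $\tau\to\pm\infty$, Eqs.~\eqref{e-torus} and \eqref{e-sphere} show that $\ell_\beta/n-|\tau|$ converges in $C^1$ to a function $\Theta$ of the lengths. This forces $|s_1|\le\Theta-\dot\Theta$, which is $O(\ell_1e^{-\ell_1/2})$ for large $\ell_1$. We have not optimized the exponent in (1).
\end{remark}

\section{Small Cubes}\label{s-small}

\subsection{Counting Laminations}
For later use, let $\Sigma$ be a possibly disconnected surface with punctures, and let $\T(\Sigma)$ consist of its marked complete hyperbolic structures of finite area. Let $Q$ be $[-T,T]^k$ or $\bbR^k$.

Call $\Psi:Q\to\T(\Sigma)$ \emph{nonexpanding} if $\log\ell_\mu\circ\Psi$ is $1$-Lipschitz for every simple closed curve $\mu$, and so for every measured lamination. Let $I(\Psi)$ be the set of those among the $2k$ functions $\pm x_i$ that equal $\log\ell_\mu\circ\Psi$ for some measured lamination $\mu$.

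\begin{lemma}\label{l-half}
If $\Psi:[-2T,2T]^k\to\T(S)$ is isometric, then its restriction to $[-T,T]^k$ has $\#I=2k$.
\end{lemma}

\begin{proof}
Let $p^\pm$ be the points with $x_i=\pm2T$ and all other coordinates $0$. Some $f=\log\ell_\mu\circ\Psi$ has $f(p^+)-f(p^-)=4T$. On the smaller cube $|x-p^\pm|_\infty=2T\mp x_i$, so $f-x_i$ is constant there. Rescale $\mu$, and treat $-x_i$ in the same way.
\end{proof}

\begin{lemma}[Summands]\label{l-sum}
Suppose that finitely many positive functions with $1$-Lipschitz logarithms add up to $e^{\pm x_i}$ on $Q$. Then each is a multiple of $e^{\pm x_i}$.
\end{lemma}

\begin{proof}
Almost everywhere, $\pm dx_i$ is a convex combination, with positive weights, of the logarithmic differentials. These lie in the unit ball of $\mathrm L^1$, and $\pm dx_i$ is an extreme point of that ball.
\end{proof}

So we may choose an ergodic lamination $\mu_i^\pm$ for each $\pm x_i\in I(\Psi)$. If $\mu_i^+$ and $\mu_i^-$ both exist and cross, they fill a connected subsurface $W_i$ with geodesic boundary and complexity at least $1$. Call $W_i$ a \emph{block} if its complexity is $1$.

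\begin{lemma}[Counting]\label{l-count}
Let $\Psi$ be nonexpanding with $m$ blocks, and let $w$ be the number of closed geodesics that occur in boundaries of blocks. Then $\#I(\Psi)\le\xi(\Sigma)+m$. If no $\mu_i^\pm$ is a closed curve, then $\#I(\Psi)\le\xi(\Sigma)+m-w$.
\end{lemma}

\begin{proof}
The chosen laminations are projectively distinct. Two of them with different indices are both maximally stretched along a diagonal segment in $Q$, so they do not cross. Therefore the $W_i$ have disjoint interiors, and these miss the laminations with other indices.

Replace each crossing pair by a pants decomposition of $W_i$. This leaves at least $\#I(\Psi)-m$ distinct ergodic laminations with no crossings. Under the extra hypothesis we may add the $w$ boundary curves. Now apply \S\ref{ss-lam}.
\end{proof}

\subsection{Proof of Theorem \ref{t-cubes}(1)}
If $S$ contains $m_1$ one-holed tori and $m_2$ four-holed spheres with disjoint interiors, then $m_1\le g$ and $m_1+2m_2\le2g-2$. So $2m\le3g-2$. Lemmas~\ref{l-half} and \ref{l-count} now give $4k\le6g-6+2m\le9g-8$.

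For the construction, take $m=\lfloor(3g-2)/2\rfloor$ subsurfaces $W_i$ of complexity one with disjoint interiors. To find them, cut off $g$ handles, divide the rest into a chain of $g-2$ pants, and group these in consecutive pairs. Choose dual curves $\alpha_i,\beta_i$ in $W_i$. Let $\Gamma$ consist of $3g-3-m$ curves, including all of $\partial W_i$, that complete the $\alpha_i$ to a pants decomposition.

We assign one coordinate $x_i$ to each $W_i$, and one coordinate $x_j$ to each of a maximal family of disjoint pairs in $\Gamma$. This gives $\lfloor(3g-3+m)/2\rfloor=\lfloor(9g-8)/4\rfloor$ coordinates. As in \cite{N}, the curves of a pair get lengths $\delta e^{x_j}$ and $\delta e^{-x_j}$. An unpaired curve gets length $\delta$, and all twists about $\Gamma$ are $0$.

Suppose first that the holes of $W_i$ are cusps. Write $(\ell_{\alpha_i},\ell_{\beta_i})$ as $(2a,2b)$ for a torus and as $(4a,4b)$ for a sphere. Both \eqref{e-torus} and \eqref{e-sphere} become
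\[
\cosh(\tau/2)=\cosh b\,\tanh a.
\]
Choose $\tau_0>0$, define $a_0$ by $\sinh a_0=\cosh(\tau_0/2)$, and prescribe $a=a_0e^{x_i}$ and $b=a_0e^{-x_i}$. At $x_i=0$ the positive solution has $\tau=\tau_0$ and
\[
d\tau/dx_i=-2a_0\sinh(\tau_0/2)/\cosh a_0.
\]
Fix $\tau_0$ so small that $|d\tau/dx_i-\tau|<\log\coth(4a_0)$ there.

Since $\tau_0\ne0$, the same lengths of $\alpha_i$ and $\beta_i$ can be prescribed for all small $x_i$ and all small boundary lengths $L$, with $\tau$ analytic in $(x_i,L)$. For small $T$ and $\delta$, this defines a real-analytic map $\Psi:[-T,T]^k\to\T(S)$. The prescribed lengths show that $\dTh(\Psi(x),\Psi(y))\ge|x-y|_\infty$.

For the opposite inequality, it suffices by linearity to apply Prop.~\ref{p-crit} to $d\Psi(v)$ for each $v\in\{\pm1\}^k$. We use the pants decomposition whose short curves are $\Gamma$, and whose long curve in $W_i$ is $\alpha_i$ if $v_i=1$ and $\beta_i$ if $v_i=-1$. Hypothesis (3) is clear. Hypothesis (2) holds for small $T$ and $\delta$ by the choice of $\tau_0$, because the roles of $\alpha_i$ and $\beta_i$ are symmetric.

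For hypothesis (1), it is enough to bound $s$ on $\Gamma$ independently of $\delta$. Replacing $\alpha_i$ by $\beta_i$ changes the twist $\tau$ about a boundary curve of $W_i$ by the signed distance between the feet of the seams to $\alpha_i$ and to $\beta_i$. We check that this distance is analytic in $(x_i,L)$ across $L=0$.

The holonomy of $W_i$ is irreducible with analytic traces, so it can be chosen analytic. A boundary element has analytic eigenvalues $\pm e^{\pm L/2}$, and hence analytic fixed points $p_\pm$. On its axis, the foot of the perpendicular from a geodesic with endpoints $q_1,q_2$ has arc length coordinate
\[
\tfrac12\sum_{j=1}^2\log\big|(q_j-p_-)/(q_j-p_+)\big|.
\]
This is analytic at $L=0$, since lifts of $\alpha_i$ and $\beta_i$ do not end at parabolic fixed points. So $s=\dot\tau-r\tau$ is bounded. None of the choices depends on $g$, and the proof is complete.\qed

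\medskip
\begin{center}\textsc{Part II: Large Cubes and Flats}\end{center}

Both remaining results depend on whether two crossing laminations in a block can be stretched in opposite directions for all time. In \S\ref{s-coords} we turn this condition into analytic equations. In \S\ref{s-large} we show that large cubes of too high a dimension would solve these equations with fixed boundary lengths, which is impossible. In \S\ref{s-flats} we solve them with varying boundary lengths.

\section{Coordinates at an Irrational Slope}\label{s-coords}

Let $W$ be as in \S\ref{ss-one}. Let $\lambda\in\bbR^2$ be \emph{badly approximable}, meaning that $|\det(v,\lambda)|\ge c/|v|$ for all nonzero $v\in\bbZ^2$. In this section $c$ denotes various positive constants.

Choose a basis $u_0,v_0$ of $\bbZ^2$ with $\lambda$ in its positive cone, and use the $\mathrm L^1$ norm of this basis. Obtain $u_{n+1},v_{n+1}$ by replacing one of $u_n,v_n$ by their sum, keeping $\lambda$ in the cone. Expanding $\lambda$ in the $n$th basis gives $|\lambda|\ge c(|u_n|/|v_n|+|v_n|/|u_n|)$. So $|u_n|$ and $|v_n|$ are comparable and grow exponentially, and both directions converge to that of $\lambda$.

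For fixed boundary lengths, let $V$ be the set of even complex functions $v\mapsto y_v$ on primitive vectors such that $y_{u\pm v}$ are always the two roots of \eqref{e-fricke}. Evaluation on any triple $u,v,u+v$ identifies $V$ with a cubic surface, and these identifications differ by polynomial maps. Put
\[
\mathcal H_\lambda=\{\zeta\in\Hom(\bbZ^2,\bbC):\re\zeta(\lambda)>0\}.
\]

\begin{lemma}[Coordinates]\label{l-coords}
There is an open holomorphic map $\chi_\lambda:\mathcal H_\lambda\to V$, periodic under $\Hom(\bbZ^2,2\pi i\bbZ)$, such that $y=\chi_\lambda(\zeta)$ satisfies
\begin{equation}\label{e-growth}
\log|y_w|=\re\zeta(w)+O(e^{-c|w|})\qquad(w\in\{u_n,v_n\},\ n\to\infty).
\end{equation}
Each hyperbolic structure $Y$ with the given boundary lengths is $\chi_\lambda(\zeta)$ for a unique real $\zeta=\zeta_\lambda(Y)$, and $2\zeta(\lambda)=\ell_\lambda(Y)$.
\end{lemma}

\begin{proof}
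For large $|y_u|$ and $|y_v|$, Eq.~\eqref{e-fricke} has a simple \emph{large root} $y_uy_ve^\eta$, with $\eta$ holomorphic and $\eta=O(|y_u|^{-2}+|y_v|^{-2})$. Let $\chi_n(\zeta)\in V$ have values $e^{\zeta(u_n)}$ and $e^{\zeta(v_n)}$ at $u_n$ and $v_n$, and the large root at $u_n+v_n$. Given a compact set of real points of $\mathcal H_\lambda$, for large $n$ this map is defined on the tube where $\re\zeta$ is near that set. It is open, holomorphic and periodic.

At the next step the discarded value is the smaller root. Therefore $\chi_n=\chi_{n+1}\circ(\mathrm{id}+E_n)$, where $E_n(\zeta)$ vanishes on the retained basis vector and equals $\eta$ on $u_n+v_n$. The map $E_n$ is holomorphic, periodic, and $O(e^{-c|u_n|})$ on the tube. So on a slightly smaller tube, the limit
\[
\Phi_n=\lim_{j\to\infty}(\mathrm{id}+E_j)\circ\dots\circ(\mathrm{id}+E_n)
\]
exists and is within $O(e^{-c|u_n|})$ of the identity. By Cauchy estimates and the contraction principle, it has a holomorphic inverse near the identity on a smaller tube again. The inverse commutes with periods. The maps $\chi_n\circ\Phi_n^{-1}$ agree for all large $n$, and define $\chi_\lambda$ with the stated properties.

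For a hyperbolic structure, $\ell_w/|w|\to\ell_\lambda/|\lambda|$ along $w=u_n,v_n,u_n+v_n$. So $y_{u_n+v_n}$ is eventually the large root, and $Y=\chi_n(\zeta_n)$ with $\zeta_n$ real. Moreover $\zeta_{n+1}-\zeta_n=O(e^{-c|u_n|})$. The limit $\zeta$ satisfies \eqref{e-growth}, so $2\zeta(\lambda)=\ell_\lambda(Y)>0$, and $Y=\chi_\lambda(\zeta)$. Uniqueness follows from \eqref{e-growth}.
\end{proof}

In the next lemma the two structures may have different boundary lengths.

\begin{lemma}[Stretching]\label{l-stretch}
Let $Y,Y'$ be hyperbolic structures on $W$, and let $K\ge1$.
\begin{enumerate}
\item If $\ell_v(Y')\le K\ell_v(Y)$ for all $v\in\bbR^2$, with equality at $\lambda$, then $\zeta_\lambda(Y')=K\zeta_\lambda(Y)$.
\item Let $W$ be a sphere with four geodesic boundary components. If $\zeta_\lambda(Y')=K\zeta_\lambda(Y)$ and $L_j(Y')\le KL_j(Y)$ for all $j$, then $\ell_\beta(Y')\le K\ell_\beta(Y)$ for all closed curves $\beta$.
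\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functional $K\zeta_\lambda(Y)-\zeta_\lambda(Y')$ vanishes at $\lambda$, so it is a multiple of $\det(\cdot,\lambda)$. By \eqref{e-growth}, its values at $w=u_n,v_n$ are at least $-O(e^{-c|w|})$. The two determinants have opposite signs and size at least $c/|w|$. So the multiple is $0$.

(2) Apply to $Y$ a Thurston stretch map \cite[\S4]{Th} with factor $K$, along a maximal lamination containing $u_n$ and $\partial W$. This map is $K$-Lipschitz and multiplies the lengths of these curves by $K$. Next shorten each boundary component to length $L_j(Y')$, by removing a strip from a pair of pants of $W-u_n$ as in \cite[proof of Lemma~3.4]{Th}. This preserves the length of $u_n$ and lengthens no closed geodesic.

The resulting structures have all lengths at most $K$ times those of $Y$, so they subconverge as $n\to\infty$. The limit $Y''$ satisfies the same bounds, with equality at $\lambda$. By (1), $\zeta_\lambda(Y'')=\zeta_\lambda(Y')$. The boundary lengths also agree, so $Y''=Y'$ by Lemma~\ref{l-coords}.
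\end{proof}

\begin{lemma}[No Reversal]\label{l-norev}
Fix the boundary lengths. Let $\lambda,\mu$ be badly approximable, and let $\zeta^+\in\mathcal H_\lambda$ and $\zeta^-\in\mathcal H_\mu$ be real. Then the equation
\[
\chi_\lambda(z\zeta^+)=\chi_\mu(\zeta^-/z)
\]
has only finitely many solutions $z$ in any compact subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
Otherwise it holds whenever $\re z>0$, since both sides are holomorphic there. Choose real $t_n\to\infty$ with $t_n\zeta^+\to0$ modulo $\Hom(\bbZ^2,2\pi\bbZ)$, and put $z_n=1+it_n$. By periodicity,
\[
\chi_\mu(\zeta^-/z_n)=\chi_\lambda(z_n\zeta^+)\longrightarrow\chi_\lambda(\zeta^+)=\chi_\mu(\zeta^-).
\]
As $\chi_\mu$ is open, for large $n$ the left side equals $\chi_\mu(\zeta_n)$ with $\zeta_n\to\zeta^-$. By \eqref{e-growth}, $\re\zeta_n=\re(1/z_n)\,\zeta^-$, which tends to $0$. This is a contradiction.
\end{proof}

\section{Large Cubes}\label{s-large}

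We pass to limits of larger and larger cubes. Each curve that is pinched in the limit accounts for at most one of the functions $\pm x_i$.

\begin{lemma}[Limits]\label{l-limit}
Let $\Psi_n:[-T_n,T_n]^k\to\T(\Sigma)$ be nonexpanding, with $T_n\to\infty$ and $I\subset I(\Psi_n)$. Then there are a multicurve $\Gamma$ and a nonexpanding map $\Psi:\bbR^k\to\T(\Sigma-\Gamma)$ with
\[
\#I(\Psi)\ge\#I-\#\Gamma.
\]
If the systole of $\Psi_n(0)$ tends to $0$, then $\Gamma$ is nonempty.
\end{lemma}

\begin{proof}
We pass to subsequences freely. By Bers' theorem, after changing markings, the Fenchel--Nielsen coordinates of $\Psi_n(0)$ converge for some pants decomposition. Let $\Gamma$ consist of the curves whose lengths tend to $0$. By Arzel\`a--Ascoli, the structures on $\Sigma-\Gamma$ converge to a nonexpanding map $\Psi$. Also, for $\gamma\in\Gamma$,
\[
\ell_\gamma(\Psi_n(x))/\ell_\gamma(\Psi_n(0))\longrightarrow e^{\rho_\gamma(x)}
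\]
with $\rho_\gamma$ a $1$-Lipschitz function.

Take an element of $I$, say $x_i$, and laminations $\mu_n$ of length $e^{x_i}$ on $\Psi_n(x)$. We compute the limit of this length separately inside and outside the collars of $\Gamma$ bounded by curves of length $1$. Implied constants may depend on $x$.

Fix $\gamma\in\Gamma$ and put $h_n=-\log\ell_\gamma(\Psi_n(0))$. The width of the collar gives $2\,i(\mu_n,\gamma)(h_n-|x|_\infty)\le e^{x_i}$. As $x_i$ can be arbitrarily negative,
\begin{equation}\label{e-small}
i(\mu_n,\gamma)\,h_n\longrightarrow0.
\end{equation}
A crossing of the collar by a lamination has length $2\log(1/\ell_\gamma)+\ell_\gamma|\mathrm{tw}|+O(1)$, where $\mathrm{tw}$ is its twisting number about $\gamma$ (cf.\ \cite[\S5.2]{N}). Between any two metrics, the change in $\mathrm{tw}$ is within $4$ of the change $\Delta\theta$ in the twist coordinate \cite[Lemma~3.5]{Min}, \cite[\S4.2]{CRS}.

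A fixed dual curve of $\gamma$ has length $O(h_n)$ on $\Psi_n(0)$, and hence on $\Psi_n(x)$. These two facts then give $\ell_\gamma|\Delta\theta|=O(h_n)$. Applying them to $\mu_n$, we find that its length in the collar on $\Psi_n(x)$ is
\[
b_n\,\ell_\gamma(\Psi_n(x))/\ell_\gamma(\Psi_n(0))+O\big(i(\mu_n,\gamma)h_n\big),
\]
with $b_n\ge0$ independent of $x$. This also holds if $\mu_n$ does not cross $\gamma$, since then no leaf other than $\gamma$ enters the collar. By \eqref{e-small}, the limit is $b_\gamma e^{\rho_\gamma(x)}$ for some $b_\gamma\ge0$.

Outside the collars, $\mu_n$ subconverges to a measured lamination $\nu$ on $\Psi(x)$, possibly zero. It is compactly supported because $i(\mu_n,\Gamma)\to0$, and the lengths outside the collars converge to $\ell_\nu(\Psi(x))$. It does not depend on $x$, because its intersection numbers with curves in $\Sigma-\Gamma$ are the limits of those of $\mu_n$. Thus
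\[
e^{x_i}=\ell_\nu(\Psi(x))+\sum_{\gamma\in\Gamma}b_\gamma e^{\rho_\gamma(x)}.
\]
By Lemma~\ref{l-sum}, either $x_i\in I(\Psi)$, or $x_i=\rho_\gamma$ for some $\gamma\in\Gamma$.
\end{proof}

\begin{proposition}\label{p-entire}
Every nonexpanding map $\Psi:\bbR^k\to\T(\Sigma)$ has $\#I(\Psi)\le\xi(\Sigma)$.
\end{proposition}

\begin{proof}
We use induction on $\xi(\Sigma)$. The case $\xi=0$ is trivial. If the systole is not bounded below on the image, apply Lemma~\ref{l-limit} to translates of $\Psi$, and use $\xi(\Sigma-\Gamma)=\xi(\Sigma)-\#\Gamma$.

So assume that the systole is at least $\delta>0$, and suppose that $\#I(\Psi)>\xi(\Sigma)$. No $\mu_i^\pm$ is a closed curve, since its length gets arbitrarily small. Lemma~\ref{l-count} gives $w<m$.

Number the blocks $W_1,\dots,W_m$. Their boundary lengths define a continuous map $[0,1]^m\times\{0\}\to\bbR^w$. Since $w<m$, some fiber $F$ has positive dimension \cite[Thm.~VI.7]{HW}. So some $x_i$ with $i\le m$ takes infinitely many values on $F$. Let $Y(x)$ be the restriction of $\Psi(x)$ to $W_i$, and write $\lambda=\mu_i^+$ and $\mu=\mu_i^-$.

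If $v=p\lambda+q\mu$ is a nonzero integer vector, then $\delta\le\ell_v(Y(x))\le|p|e^{x_i}+|q|e^{-x_i}$ for all $x$. Hence $|pq|\ge\delta^2/4$, so $\lambda$ and $\mu$ are badly approximable.

Given $x$ and $x'$, a point $x''$ far out in the positive $i$th direction satisfies $|x''-x|_\infty=x''_i-x_i$, and likewise for $x'$. Lemma~\ref{l-stretch}(1) then shows that $\zeta^+=e^{-x_i}\zeta_\lambda(Y(x))$ does not depend on $x$. Similarly, $\zeta^-=e^{x_i}\zeta_\mu(Y(x))$ does not depend on $x$. On $F$ the boundary lengths are constant and
\[
\chi_\lambda(e^{x_i}\zeta^+)=Y(x)=\chi_\mu(e^{-x_i}\zeta^-).
\]
This contradicts Lemma~\ref{l-norev}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t-cubes}(2)]
Suppose that $k$-dimensional cubes of unbounded size embed. Lemmas~\ref{l-half} and \ref{l-limit} and Prop.~\ref{p-entire} give $2k-\#\Gamma\le3g-3-\#\Gamma$. So the cubes of dimension $\lfloor(3g-3)/2\rfloor+1$, and hence those of any larger dimension, have bounded size. Existence for $2k\le3g-3$ is Thm.~\ref{t-nolte}.
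\end{proof}

\section{Flats}\label{s-flats}

\subsection{A Reversible Line}
Let $W$ be the four-holed sphere. Put $\varphi=(1+\sqrt5)/2$ and $h=\log\varphi$. Extend a basis $e_0,e_1$ of $\bbZ^2$ to a sequence $(e_n)_{n\in\bbZ}$ with $e_{n+1}=e_n+e_{n-1}$. The vectors $f_n=(-1)^ne_{-n}$ satisfy the same recurrence. The limits
\[
\lambda=\lim_{n\to\infty}\varphi^{-n}e_n,\qquad\mu=\lim_{n\to\infty}\varphi^{-n}f_n
\]
are badly approximable.

Write $y_n$ and $A_n$ for $y_{e_n}$ and $A_{e_n}$. Then $A_n$ has period $3$, and we label the holes so that $A_{-1}=ad+bc$, $A_0=bd+ac$ and $A_1=cd+ab$. By \eqref{e-fricke},
\begin{align}
y_{n+1}\,y_{n-2}&=y_n^2+y_{n-1}^2+A_ny_n+A_{n-1}y_{n-1}+D,\label{e-prod}\\
y_{n+1}+y_{n-2}&=y_ny_{n-1}-A_{n+1}.\label{e-sum}
\end{align}
For a structure $Y$ and a large constant $R$, define
\[
Z(Y)=\big(\zeta_\lambda(e_1),\zeta_\mu(f_1),\zeta_\lambda(e_2),\zeta_\mu(f_2)\big),\qquad
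m(t)=R\big(\varphi e^t,\varphi e^{-t},\varphi^2e^t,\varphi^2e^{-t}\big).
\]
So $Z(Y)=m(t)$ means that $\zeta_\lambda(e_n)=R\varphi^ne^t$ and $\zeta_\mu(f_n)=R\varphi^ne^{-t}$ for all $n$.

Let $\iota_0$ and $\iota_1$ be the mapping classes given by $e_n\mapsto f_n$ and $e_n\mapsto f_{n+1}$. Pulling back by $\iota_0$ exchanges $y_n$ with $y_{-n}$ and $a$ with $c$. Pulling back by $\iota_1$ exchanges $y_n$ with $y_{-1-n}$ and $a$ with $b$. If $Z(Y)=m(t)$, then
\begin{equation}\label{e-refl}
Z(\iota_0^*Y)=m(-t),\qquad Z(\iota_1^*Y)=m(h-t).
\end{equation}

\begin{proposition}\label{p-path}
For large $R$ there is a smooth path $Y_t$ $(0\le t\le h/2)$ of structures with geodesic boundary such that $Z(Y_t)=m(t)$, each boundary length satisfies $|\dot L_j|\le L_j$, and
\[
\iota_0^*Y_0=Y_0,\qquad\iota_1^*Y_{h/2}=Y_{h/2}.
\]
\end{proposition}

\begin{proof}
\emph{A model solution.} Put $p_{\pm n}=\exp(R\varphi^ne^{\pm t})$ for $n=1,2$, and put $u=\sqrt{p_1p_{-2}}$ and $v=\sqrt{p_{-1}p_2}$. Then
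\[
\log u=R\varphi^{3/2}\cosh(t-\tfrac h2),\qquad\log v=R\varphi^{3/2}\cosh(t+\tfrac h2),\qquad v/u=e^{R\sinh t}.
\]
Define
\[
d_*=\frac{uv}{u+v},\qquad a_*=\frac{u^2-d_*^2}{d_*\,p_{-1}},\qquad c_*=\frac{v^2-d_*^2}{d_*\,p_1}.
\]
With $\psi(x)=\log\frac{1+2e^x}{1+e^x}$, substitution gives
\[
\log a_*(t)=\log c_*(-t)=R\varphi^{-3/2}\cosh(t+\tfrac h2)+\psi(R\sinh t).
\]
We have $0<\psi<\log2$, $0<\psi'\le3-2\sqrt2$ and $\sinh h=\frac12$. So for large $R$ and $|t|\le h/2$,
\begin{equation}\label{e-sizes}
\begin{aligned}
0.48R&\le\log a_*,\ \log c_*\le0.55R,&\qquad|(\log a_*)'|,\ |(\log c_*)'|&\le0.43R,\\
2.05R&\le\log d_*\le2.12R,&|(\log d_*)'|&\le1.03R.
\end{aligned}
\end{equation}

\smallskip
\emph{Error terms.} Fix $t\in[0,h/2]$ and set $b=a$. Let $\log a$ and
\[
z=(\log y_1,\log y_{-1},\log c,\log d)
\]
range over complex balls of a small fixed radius about $\log a_*$ and $z_*=(\log p_1,\log p_{-1},\log c_*,\log d_*)$. The radius is small enough that the sums of monomials below have no cancellation. Write $\simeq$ for equality up to a factor $1+O(e^{-\eta R})$, where $\eta>0$ is a small absolute constant.

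By \eqref{e-sizes}, we have $D\simeq d^2$, $A_{-1}=A_0\simeq ad$, $A_1\simeq cd$ and $|A_n|\le e^{2.7R}$. The sums $cdy_1+d^2$ and $ady_{-1}+d^2$ are comparable in size to $v^2$ and $u^2$ respectively. Moreover
\[
v^2\ge u^2\ge e^{4.1R},\qquad|y_1y_{-1}|\ge e^{3.2R},\qquad|y_1|^2/v^2,\ |y_{-1}|^2/u^2\le e^{-0.4R}.
\]
Define $y_0$ to be the smaller root of \eqref{e-fricke} for the pair $y_1,y_{-1}$. It is holomorphic, and
\begin{equation}\label{e-y0}
y_0\simeq\frac{cdy_1+d^2+ady_{-1}}{y_1y_{-1}}.
\end{equation}
So $|y_0|$ is comparable to $v^2/(p_1p_{-1})=\exp(Re^t)\le e^{1.28R}$. Hence $y_0^2$ and $A_0y_0$ are $O(e^{4R})$, and \eqref{e-prod} gives
\[
y_2\simeq\frac{cdy_1+d^2}{y_{-1}},\qquad y_{-2}\simeq\frac{ady_{-1}+d^2}{y_1}.
\]
For real parameters all seven traces exceed $2$, so they define a hyperbolic structure.

Both $|y_1y_2|$ and $|y_{-1}y_{-2}|$ exceed $e^{3.3R}$. Induction with \eqref{e-sum} therefore shows that for $n\ge2$,
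\[
y_{\pm(n+1)}=y_{\pm n}\,y_{\pm(n-1)}\big(1+O(e^{-\eta R\varphi^n})\big).
\]
Summing these errors as in Lemma~\ref{l-coords}, we see that $Z$ extends holomorphically to our balls, and that $Z=F+O(e^{-\eta R})$, where
\[
F=\Big(\log y_1,\ \log y_{-1},\ \log\frac{cdy_1+d^2}{y_{-1}},\ \log\frac{ady_{-1}+d^2}{y_1}\Big).
\]

\smallskip
\emph{The exact solution.} At the center of the balls, $F=m(t)$. The first two derivatives of $F$ are bounded independently of $R$ and $t$. Its Jacobian determinant in $z$ at the center is
\[
(1-d_*^2/v^2)(1+d_*^2/u^2)\ge3/4,
\]
because $u\le v$. By Cauchy estimates and the inverse function theorem, the equation $Z=m(t)$ with $a=a_*(t)$ has a unique solution $z(t)$ in a ball of fixed radius about $z_*(t)$. By uniqueness it is real. The parameters $\log a_*(t)$ and $m(t)$ move at speed $O(R)$, so $z-z_*$ is $O(Re^{-\eta R})$ in $C^1$. Let $Y_t$ be the corresponding structure. The boundary with trace $a$ has length $2\log a+O(a^{-2})$, and similarly for the others, so \eqref{e-sizes} gives $|\dot L_j|\le L_j$.

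\smallskip
\emph{The endpoints.} At $t=0$, the center lies in the plane where $y_1=y_{-1}$ and $c=a$. The structures in this plane are fixed by $\iota_0$, and $Z$ maps it to the plane $Z_1=Z_2$, $Z_3=Z_4$. The restriction of $F$ has Jacobian $1+d_*^2/u^2$. So the inverse function theorem gives a solution in this plane, which must be $z(0)$.

At $t=h/2$, the structure $\iota_1^*Y_{h/2}$ solves the same equation by \eqref{e-refl}. It has the same boundary traces, because $a=b$. Its traces at $e_1$ and $e_{-1}$ are $y_{-2}\simeq p_{-2}=p_1$ and $y_0\simeq\exp(Re^{h/2})=p_{-1}$. For the latter we use \eqref{e-y0} and the fact that $u/v$ is now exponentially small. Its trace at $e_0$ is $y_{-1}$, which is the smaller root. So it equals $Y_{h/2}$ by uniqueness.
\end{proof}

Fix such an $R$. Represent $Y_t$ by a smooth family of metrics $g_t$ on $W$ for which fixed parameterizations of the boundary curves have constant speed. The classes $\iota_0$ and $\iota_1$ contain isometries of $g_0$ and $g_{h/2}$. Using these to reflect the family repeatedly at the endpoints, we obtain a piecewise smooth family $g_t$ for $t\in\bbR$.

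By \eqref{e-refl}, $Z(g_t)=m(t)$ for all $t$. So $\lambda$ and $\mu$ have lengths $2Re^t$ and $2Re^{-t}$. The boundary lengths are bounded and still satisfy $|\dot L_j|\le L_j$. Lemma~\ref{l-stretch}(2), applied to $\lambda$ and to $\mu$, gives
\begin{equation}\label{e-closed}
|\dot\ell_\beta|\le\ell_\beta\qquad\text{for every closed curve $\beta$ in $W$.}
\end{equation}

\subsection{Assembly}
For a geodesic arc $\alpha$ in a varying metric, let $\mathcal V(\alpha)=\frac12\int\dot g(\alpha',\alpha')$ be the derivative of its length, with the arc held fixed.

\begin{lemma}\label{l-seg}
There is a constant $C$ such that $|\mathcal V(\alpha)|\le\ell(\alpha)+C$ for all $t$ and all geodesic arcs $\alpha$ in $(W,g_t)$.
\end{lemma}

\begin{proof}
We may assume that $t\in[0,h/2]$, so all constants are uniform. Lift $\alpha$ so that its endpoints are at bounded distance from orbit points $o$ and $\gamma o$. Since $\pi_1W$ is non-elementary, there is an $f$ in a fixed finite set such that the axis of $\gamma f$ passes at bounded distance from $o$. So $\alpha$ and one period of this axis have endpoints at bounded distance from each other.

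The tangent vectors of two such segments are exponentially close away from the ends. Hence their lengths differ by a bounded amount, and so do their values of $\mathcal V$. For the closed geodesic, $\mathcal V=\dot\ell$. Now apply \eqref{e-closed}.
\end{proof}

We absorb the constant $C$ by attaching wide collars. For a large odd $n$, let $P$ be the pair of pants with cuff lengths $L_j(t)/n$, $1/n$, $1/n$. Near a cuff of length $\ell$, write the metric as
\[
\frac{dy^2}{y^2+\ell^2}+(y^2+\ell^2)\,d\vartheta^2\qquad(0\le y\le1,\ \vartheta\in\bbR/\bbZ).
\]
On the rest of $P$, the metric can be chosen to depend smoothly on the cuff lengths down to $0$; see \cite[\S4.1]{N}.

On a collar, $\frac12\dot g$ has operator norm $|\dot\ell/\ell|\cdot\ell^2/(y^2+\ell^2)$. Elsewhere its norm is $O(1/n)$. So the norm is at most $1$ everywhere, and at most $\frac12$ outside the regions $y\le\ell$. A geodesic arc with both ends on $\partial P$ must leave the collar in which it starts. It therefore spends length at least $\log n-O(1)$ where the norm is at most $\frac12$. Fix $n$ so large that all these arcs satisfy
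\begin{equation}\label{e-pad}
|\mathcal V(\alpha)|\le\ell(\alpha)-C.
\end{equation}

Let $P_j$ be the $\bbZ/n$ cover of $P$ in which the cuffs map to $1,1,-2$. It has three boundary curves, of lengths $L_j(t),1,1$. The norm bound and \eqref{e-pad} hold in $P_j$ as well.

\begin{proof}[Proof of Thm.~\ref{t-flats}]
Attach $P_1,\dots,P_4$ to $(W,g_t)$ by fixed constant speed gluing maps. This gives a family of hyperbolic surfaces with eight boundary curves of length $1$. For $x\in\bbR^k$, take the members with $t=x_1,\dots,x_k$. Glue them to a fixed connected hyperbolic surface of genus $p\ge0$ with $8k$ boundary curves of length $1$. The result $\Psi(x)$ is closed of genus $p+(2n+5)k$, so every $g\ge(2n+5)k$ occurs.

Move $x$ along a line at unit $\Linf$ speed, and let $\beta$ be a closed geodesic. If $\beta$ lies in one piece, then $\dot\ell_\beta\le\ell_\beta$ by \eqref{e-closed} or by the norm bound. Otherwise cut $\beta$ along the gluing curves. Arcs in the fixed surface have $\mathcal V=0$, and every arc in a copy of $W$ is followed by an arc in some $P_j$. So Lemma~\ref{l-seg} and \eqref{e-pad} give $\dot\ell_\beta\le\ell_\beta$ again.

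Hence $\dTh(\Psi(x),\Psi(y))\le|x-y|_\infty$. The laminations $\lambda$ and $\mu$ in the $i$th copy of $W$ have lengths $2Re^{x_i}$ and $2Re^{-x_i}$, which gives equality.
\end{proof}

\end{document}
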